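\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}
\title{Minkowski valuations on convex bodies without continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n\ge3$, we classify the translation invariant Minkowski valuations on convex bodies in $\R^n$ that intertwine $\SL(n)$, assuming no continuity, measurability or boundedness. Up to translations of the values, the covariant ones are multiples of the difference body, and the contravariant ones are projection bodies with a bounded local weight on the boundary. In every other nontrivial irreducible representation the values are single points. This removes the continuity hypothesis from theorems of Ludwig and of Henkel and Wannerer, and shows exactly where it cannot be removed.
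\end{abstract}

\subjclass[2020]{52B45, 52A20}
\keywords{Minkowski valuation, difference body, projection body, automatic continuity, $\SL(n)$ covariant, $\SL(n)$ contravariant}
\maketitle

\section{Introduction}

Write $\K^n$ for the family of convex bodies (nonempty compact convex sets) in $\R^n$, and $\mathcal P^n$ for the polytopes among them. The subscript $o$ restricts a family to its members that contain the origin. A map $Z$ from $\K^n$ to an abelian semigroup is a \emph{valuation} if
\[
Z(K\cup L)+Z(K\cap L)=ZK+ZL
\]
for all $K,L$ with convex union. It is a \emph{Minkowski valuation} if its values are convex bodies with Minkowski addition. It is an \emph{$L_p$ Minkowski valuation}, $1\le p<\infty$, if its values contain the origin and are added by the rule $h_{K+_pL}^p=h_K^p+h_L^p$, where $h_K$ is the support function.

Let $\rho$ be a representation of $\SL(n)$ on a finite dimensional real vector space $W$, and let $\K(W)$ be the family of convex bodies in $W$. A map $Z:\K^n\to\K(W)$ is \emph{$\SL(n)$ equivariant} if $Z(\phi K)=\rho(\phi)ZK$ for all $K$ and all $\phi\in\SL(n)$. For $W=\R^n$, the cases $\rho(\phi)=\phi$ and $\rho(\phi)=\phi^{-t}$ are called \emph{covariant} and \emph{contravariant}. The map is \emph{translation invariant} if $Z(K+b)=ZK$ for $b\in\R^n$. The basic examples are the difference body $DK=K+(-K)$ and the projection body $\Pi K$.

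\begin{thm}[Ludwig \cite{Lud02,Lud05}; stated in this form in \cite{BL}]\label{ludwig}
Let $n\ge2$ and let $Z:\mathcal P^n\to\K^n$ be a translation invariant Minkowski valuation. If $Z$ is $\SL(n)$ covariant, then $Z=cD$ with $c\ge0$. If $Z$ is $\SL(n)$ contravariant, then $Z=c\Pi$ with $c\ge0$. Consequently, the same holds for continuous valuations on $\K^n$.
\end{thm}

\begin{thm}[Henkel and Wannerer \cite{HW}]\label{hw}
Let $W$ be irreducible. If there is a nonzero continuous, translation invariant, $\SL(n)$ equivariant Minkowski valuation $\K^n\to\K(W)$, then $W$ is the trivial representation, the standard representation or its dual.
\end{thm}

On polytopes, side conditions have been removed one after another. Haberl \cite{Hab} and Parapatits \cite{Par1,Par2} dispensed with homogeneity. Li and Leng \cite{LL} then classified the $\SL(n)$ covariant $L_p$ Minkowski valuations on $\mathcal P_o^n$ with no continuity assumption, and found a new family in dimension three.

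On convex bodies the problem is of a different kind. Continuity is the usual link between a body and the polytopes near it, and affine surface area shows that an invariant valuation can vanish on polytopes without vanishing identically. Ludwig and Reitzner \cite{LR} characterized affine surface area under upper semicontinuity. Recently Ib\'a\~nez-Marcos, Tradacete and Villanueva \cite{ITV} characterized volume with boundedness in place of continuity. We assume no regularity of any kind.

Our first result is that the difference body needs no continuity hypothesis.

\begin{thm}\label{co}
Let $n\ge3$. A map $Z:\K^n\to\K_o^n$ is a translation invariant, $\SL(n)$ covariant Minkowski valuation if and only if there is a constant $c\ge0$ such that
\[
ZK=c\,DK\qquad\text{for all }K\in\K^n.
\]
\end{thm}

If the values need not contain the origin, only their position can change.

\begin{thm}\label{co2}
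Let $n\ge3$. A map $Z:\K^n\to\K^n$ is a translation invariant, $\SL(n)$ covariant Minkowski valuation if and only if there are $c\ge0$ and a translation invariant, $\SL(n)$ covariant valuation $\zeta:\K^n\to\R^n$ such that
\[
ZK=c\,DK+\zeta(K)\qquad\text{for all }K\in\K^n.
\]
\end{thm}

Both theorems fail for $n=2$ (Section \ref{s5}). We do not classify the point valued terms $\zeta$, but Proposition \ref{wild} shows that they cannot be omitted.

In the contravariant case there are new operators. A \emph{weight} $w$ assigns to each $n$-dimensional $K\in\K^n$ a function $w_K\in L^\infty(\partial K,\Hn)$. We require that $0\le w_K\le M$ with $M$ independent of $K$, and that the following hold almost everywhere.
\begin{itemize}
\item[(W1)] $w_{\phi K+b}(\phi y+b)=w_K(y)$ for $\phi\in\SL(n)$ and $b\in\R^n$.
\item[(W2)] $w_K=w_L$ on $U\cap\partial K$, if $U$ is open and $K\cap U=L\cap U$.
\item[(W3)] $w_{K\cup L}+w_{K\cap L}=w_K+w_L$ on $\partial K\cap\partial L$, if $K\cup L$ is convex and $\dim(K\cap L)=n$.
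\end{itemize}
A weight takes the same constant value $c(w)$ on all facets (Lemma \ref{conv}). With $u_K(y)$ the outer unit normal, define the \emph{weighted projection body} by
\[
h_{\Pi_wK}(x)=\frac12\int_{\partial K}|x\cdot u_K(y)|\,w_K(y)\,d\Hn(y)
\]
if $\dim K=n$, and by $\Pi_wK=c(w)\Pi K$ otherwise.

\begin{thm}\label{contra}
Let $n\ge3$. A map $Z:\K^n\to\K^n$ is a translation invariant, $\SL(n)$ contravariant Minkowski valuation if and only if there are a weight $w$ and a translation invariant, $\SL(n)$ contravariant valuation $\zeta:\K^n\to\R^n$ such that
\[
ZK=\Pi_wK+\zeta(K)\qquad\text{for all }K\in\K^n.
\]
The weight is determined by $Z$. It is constant if $Z$ is continuous at the single body $[-1,1]^{n-1}\times\{0\}$.
\end{thm}

Thus $ZK$ is always a zonoid, and a translate of it lies in a fixed multiple of $\Pi K$. The weights form an infinite dimensional cone (Section \ref{s5}).

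Finally, dropping continuity produces no new representations, and no $L_p$ examples.

\begin{thm}\label{rep}
Let $n\ge3$, $1\le p<\infty$, and let $W$ be a nontrivial irreducible representation of $\SL(n)$. Suppose that $p>1$, or that $W$ is neither the standard representation nor its dual. Then every translation invariant, $\SL(n)$ equivariant $L_p$ Minkowski valuation $Z:\K^n\to\K_o(W)$ satisfies $ZK=\{o\}$ for all $K$.
\end{thm}

For $p=1$ and values in $\K(W)$, applying this to $ZK+(-ZK)$ shows that every $ZK$ is a point. The trivial representation is not treated here.

The proofs rest on two constructions. The first expresses the value of a valuation at any body through its values at polytopes and at finitely many caps with polytopal bases. The second assembles infinitely many such caps, after flattening, into one convex body. A gliding hump argument then shows that $Z$ is automatically bounded. The same constructions in the fibres of a projection identify $Z$ whenever these fibres have dimension at least two. The projection body corresponds to one-dimensional fibres, and is the only case left.

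Rearranging boundary pieces by volume preserving maps is in the spirit of \cite{LR}, and grid counting for bounded valuations is used in \cite{ITV}. Where \cite{HW} invokes the Alesker--Bernstein theorem, we use the failure of convexity for projection functions, discovered by Busemann, Ewald and Shephard \cite{BES} (see also \cite{BI}).

\section{Preliminaries and Notation}\label{s2}

Our general reference is \cite{Sch}. We write $B^k$ for the unit ball of $\R^k$, $V_k$ for $k$-dimensional volume, $[A]$ for the convex hull of $A$, and $K|E$ for the orthogonal projection of $K$ onto $E$. For $d<n$, $\R^d$ is the span of $e_1,\dots,e_d$. For a convex body $L$, put $\|L\|=\max_{x\in L}|x|$. The projection body is given by
\[
h_{\Pi K}(x)=|x|\,V_{n-1}(K|x^\perp)=\frac12\int_{S^{n-1}}|x\cdot u|\,dS_K(u),
\]
where $S_K$ is the surface area measure.

Let $\mu$ be a valuation on $\K^n$ with values in a real vector space, and put $\mu(\emptyset)=0$. For a hyperplane $H$ bounding the closed halfspaces $H^\pm$,
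\begin{equation}\label{cut}
\mu(K)+\mu(K\cap H)=\mu(K\cap H^+)+\mu(K\cap H^-).
\end{equation}
In particular, a nonnegative valuation is subadditive under successive hyperplane cuts. If $\dim C<n$, $e$ is a unit normal to $C$ and $C^\pm=C+[o,\pm\varepsilon e]$, then
\begin{equation}\label{thick}
\mu(C)=\mu(C^+)+\mu(C^-)-\mu(C^+\cup C^-).
\end{equation}
By descending induction, a valuation that vanishes on $n$-dimensional bodies vanishes identically.

The inclusion-exclusion principle is not available for arbitrary valuations on $\K^n$, but it holds on polytopes \cite[Theorem 6.2.3]{Sch}. We apply it to the valuation $Q\mapsto\mu(K\cap Q)$. If $R,T_1,\dots,T_N$ are polytopes with $K\subset R\subset T_1\cup\dots\cup T_N$, this gives
\begin{equation}\label{ie}
\mu(K)=\sum_J(-1)^{|J|-1}\mu(K\cap T_J),\qquad T_J=\bigcap_{i\in J}T_i,
\end{equation}
where $J$ runs over the nonempty subsets of $\{1,\dots,N\}$. We also use McMullen's theorem \cite{McM}: if $\mu$ is real valued and translation invariant and $P$ is a polytope, then $\mu(sP)$ is a polynomial in the rational variable $s\ge0$. Hence
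\begin{equation}\label{mcm}
\mu(sP)\to\mu(\{o\})\qquad\text{as }s\to0^+,\ s\in\mathbb Q.
\end{equation}

Every nontrivial irreducible representation $W$ of $\SL(n)$ is isomorphic to the span of the orbit of a highest weight vector
\[
\omega=\omega_{d_1}\otimes\dots\otimes\omega_{d_r}\in\Lambda^{d_1}\R^n\otimes\dots\otimes\Lambda^{d_r}\R^n,\qquad\omega_d=e_1\wedge\dots\wedge e_d,
\]
with $r\ge1$ and $1\le d_i\le n-1$; see \cite[Lecture 15]{FH}. Put $m=d_1+\dots+d_r$. In this model $\rho(g)$ is defined whenever $\det g>0$, and it is a homogeneous polynomial of degree $m$ in $g$. For the standard inner product, $\rho(g)^t=\rho(g^t)$. The standard representation is $\Lambda^1\R^n$, and its dual is $\Lambda^{n-1}\R^n$.

Write points of $\R^n$ as $(z,t)\in\R^{n-1}\times\R$, and let $\gamma_a(z,t)=(z+ta,t)$ for $a\in\R^{n-1}$. Let $W_0$ be the space of vectors fixed by all $\rho(\gamma_a)$, and let $\pr$ be the orthogonal projection onto $W_0$.

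\begin{lem}\label{alg}
{\rm(i)} For $s,s'>0$ and $g=\diag(s,\dots,s,s')$, the map $\rho(g)$ acts on $W_0$ as multiplication by $s^m$, and $\pr\circ\rho(g)=s^m\pr$.

{\rm(ii)} For each $\beta>0$, $\xi\mapsto\max_{|a|\le\beta}|\pr\rho(\gamma_a)\xi|$ is a norm on $W$.
\end{lem}

\begin{proof}
(i) A highest weight vector for the action of $\SL(n-1)$ on $W_0$ is fixed by all upper unitriangular matrices, so it is a multiple of $\omega$. Hence $W_0$ is spanned by the $\SL(n-1)$ orbit of $\omega$, whose elements involve only $e_1,\dots,e_{n-1}$. The second assertion follows because $\rho(g)$ is symmetric.

(ii) By polynomiality, the null space of this seminorm consists of those $\xi$ with $\pr\rho(\gamma_a)\xi=0$ for all $a$. It is invariant under the commuting unipotent maps $\rho(\gamma_a)$. If it were nonzero, it would contain a fixed vector $\xi\ne0$, but then $\pr\xi=\xi\ne0$.
\end{proof}

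We now come to the two constructions. Let $n=d+k$ with $d\ge0$ and $k\ge2$, and let $I=[0,1]^d$. For $d=0$ the factor $I$ is absent. A \emph{standard tent} in $\R^k$ is a polytope
\[
Q=\{(z,t)\in\R^{k-1}\times\R:0\le t\le q(z)\},
\]
where the \emph{roof} $q$ is a minimum of finitely many affine functions and $q(o)>0$. Its \emph{base} is the facet $F=Q\cap\{t=0\}$. A \emph{tent} is the image of a standard tent under an affine map of determinant one. Every $k$-simplex is a tent. A \emph{cap in $Q$} is a convex body $A$ with
\[
I\times F\subset A\subset I\times Q.
\]

\begin{lem}\label{tents}
Let $C\subset\R^k$ be a $k$-dimensional convex body. There are polytopes $R,T_1,\dots,T_N$ with $C\subset\inte R$ and $R\subset T_1\cup\dots\cup T_N$, such that every $T_J$ is $k$-dimensional and one of the following holds.
\begin{itemize}
\item[(a)] $T_J\subset\inte C$. In this case put $P_J=T_J$.
\item[(b)] A hyperplane cuts $T_J$ into a polytope $P_J\subset\inte C$ and a tent $Q_J$ with base $F_J=P_J\cap Q_J$.
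\end{itemize}
\end{lem}

\begin{proof}
We may assume $4\delta B^k\subset C$ with $\delta>0$. Fix a polytope $P\subset\delta B^k$ with $o\in\inte P$. For $0<\eta<1$ and $y\in\partial C$, put $T_y=[(1+\eta)y,P]$. Suppose that $x=(1-s)(1+\eta)y+sb$, with $b\in P$ and $0\le s\le1$, does not lie in $\inte C$. Evaluating the gauge of $C$ gives $1\le1+\eta-s/2$, so $s\le2\eta$. Thus $T_y\setminus\inte C$ lies within distance $\kappa\eta$ of the apex $(1+\eta)y$, where $\kappa$ depends only on $C$. Fix $\eta$ with $\kappa\eta B^k\subset\inte P$, so that $\kappa\eta<\delta$.

Since $[o,y]\subset\inte T_y$, the interiors of finitely many of these polytopes cover $C$. Call them $T_i$, with apexes $a_i$. Any polytope $R$ sufficiently close to $C$ with $C\subset\inte R$ is covered too. Every $T_J$ contains $P$.

Suppose that $y_0\in T_J\setminus\inte C$, and put $u=y_0/|y_0|$. Then $|y_0|\ge4\delta$, and $T_J\setminus\inte C$ lies within distance less than $2\delta$ of $y_0$. Hence $P_J=T_J\cap\{x\cdot u\le2\delta\}$ lies in $\inte C$. For $i\in J$ we have $a_i\cdot u>3\delta$, while $x\cdot u\le\delta$ on $P$. So in the halfspace $\{x\cdot u\ge2\delta\}$ the polytope $T_i$ coincides with the cone with apex $a_i$ spanned by $P$. Because $a_i-y_0\in\inte P$, the vector $-y_0$ is interior to $P-a_i$. Therefore every outer facet normal of this cone has positive scalar product with $u$. It follows that $Q_J=T_J\cap\{x\cdot u\ge2\delta\}$ is a tent.
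\end{proof}

Suppose that $K\in\K^n$ satisfies $I\times P_J\subset K\subset I\times R$ for all $J$. In case (b), $A_J=K\cap(I\times Q_J)$ is a cap in $Q_J$. By \eqref{ie} and \eqref{cut},
\begin{equation}\label{dec}
\mu(K)=\sum_J(-1)^{|J|-1}\bigl(\mu(I\times P_J)+\mu(A_J)-\mu(I\times F_J)\bigr),
\end{equation}
where the last two terms are omitted in case (a).

For $j\ge1$, put $\varepsilon_j=4^{-j-1}$ and $z_j=4^{-j}e_1\in\R^{k-1}$, and let
\[
\sigma_j(z,t)=(z+z_j,\ t-2z_j\cdot z-|z_j|^2).
\]
These affine maps have determinant one and preserve $t+|z|^2$. Their linear parts and the inverses of these are uniformly bounded. We let them act on $\R^d\times\R^k$ through the second factor.

\begin{lem}\label{glue}
Let $Q_1,Q_2,\dots$ be a finite or infinite sequence of standard tents. Suppose that $Q_j$ has base $F_j\subset\varepsilon_jB^{k-1}$ and an $\varepsilon_j$-Lipschitz roof $q_j$, and let $A_j$ be a cap in $Q_j$. Then the sets $\sigma_jA_j$ are pairwise disjoint, and their closed convex hull $K$ satisfies $K\subset I\times B^k$ and
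\[
K\cap\sigma_j\{t\ge0\}=\sigma_jA_j,\qquad K\cap\sigma_j\{t=0\}=\sigma_j(I\times F_j).
\]
\end{lem}

\begin{proof}
The closed set
\[
S_j=A_j\cup\bigl(I\times\{t\le\min(q_j(z),0)\}\bigr)
\]
is convex. Indeed, a segment joining its two convex parts stays in $I\times\{t\le q_j(z)\}$, so it meets $\{t=0\}$ in $I\times F_j$, which belongs to both parts.

The roof $q_i$ vanishes on the relative boundary of $F_i$, so $0\le t+|z|^2\le2\varepsilon_i^2$ on $Q_i$. This gives $\sigma_iQ_i\subset B^k$. Let $i\ne j$ and $\varepsilon=\max(\varepsilon_i,\varepsilon_j)$. Then $|z_i-z_j|\ge3\varepsilon$. A point $(z,t)$ of $\sigma_j^{-1}\sigma_iQ_i$ therefore satisfies $|z|\ge2\varepsilon$ and
\[
t\le2\varepsilon^2-|z|^2\le-\tfrac12|z|^2\le-\varepsilon_j|z|\le q_j(z).
\]
In particular $t<0$. Hence the sets $\sigma_iA_i$ are disjoint and $K\subset\sigma_jS_j$ for every $j$, which proves the lemma.
\end{proof}

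\section{$\SL(n)$ equivariant $L_p$ Minkowski valuations}\label{s3}

Throughout this section $n\ge3$, $W$ is as in Section \ref{s2}, and $Z:\K^n\to\K_o(W)$ is a translation invariant, $\SL(n)$ equivariant $L_p$ Minkowski valuation. Thus $K\mapsto h_{ZK}^p$ is a nonnegative valuation. For $v>0$, put
\[
Z_vK=v^{-m/n}Z(v^{1/n}K).
\]
Each $Z_v$ has the same properties as $Z$, and
\begin{equation}\label{gl}
Z(gK)=\rho(g)Z_{\det g}K\qquad\text{if }\det g>0.
\end{equation}
We begin with lower dimensional bodies, by the usual stabilizer argument (compare \cite{Lud05,LL}).

\begin{lem}\label{low}
If $\dim K<n$, then $Z(sK)=s^mZK$ for $s>0$. Hence $Z_vK=ZK$.
\end{lem}

\begin{proof}
We may assume $K\subset\R^{n-1}$, so that $\gamma_aK=K$. For $\xi\in ZK$, the polynomial $a\mapsto\rho(\gamma_a)\xi$ takes values in $ZK$, so it is constant. Thus $ZK\subset W_0$. Apply Lemma \ref{alg}(i) to $\diag(s,\dots,s,s^{1-n})$.
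\end{proof}

The next lemma is the main step.

\begin{lem}\label{bdd}
There are $v_0,M>0$ such that $\|Z_vC\|\le M$ whenever $0<v\le v_0$ and $B^n\subset C\subset nB^n$.
\end{lem}

\begin{proof}
Otherwise there are $v_j\to0$ and bodies $B^n\subset C_j\subset nB^n$ with $\|Z_{v_j}C_j\|\to\infty$. We may assume $C_j\to C$. Apply Lemma \ref{tents} to $C$, with $d=0$. For large $j$, formula \eqref{dec} applies to $C_j$ and the valuation $h^p_{Z_{v_j}(\cdot)}$. Triangulate each $P_J$ and apply \eqref{ie} to it. By Lemma \ref{low}, the terms coming from lower dimensional polytopes do not depend on $j$. The remaining terms are boundedly many, and come from caps in finitely many fixed tents; here an $n$-simplex counts as a cap in itself. After passing to a subsequence and applying a fixed affine map of determinant one, we obtain a standard tent $Q$ with base $F$, and caps $A_j$ in $Q$, such that
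\[
\|Z_{v_j}A_j\|\to\infty.
\]

The map $\gamma_a$ takes $\{t\le b\cdot z+b_0\}$ to $\{(1+a\cdot b)t\le b\cdot z+b_0\}$. So there are $\beta,L>0$ such that, for $|a|\le\beta$, $\gamma_aQ$ is a standard tent with base $F$ and an $L$-Lipschitz roof. By Lemma \ref{alg}(ii) we can choose $|a_j|\le\beta$ such that $A_j'=\gamma_{a_j}A_j$ satisfies
\[
\|\pr Z_{v_j}A_j'\|\to\infty.
\]

Put $s_i=\varepsilon_i/\|F\|$ and $g_{ij}=\diag(s_i,\dots,s_i,v_js_i^{1-n})$. The tent $g_{ij}\gamma_{a_j}Q$ has base $s_iF\subset\varepsilon_iB^{n-1}$, and its roof has Lipschitz constant at most $Lv_js_i^{-n}$. By \eqref{gl} and Lemma \ref{alg}(i),
\[
\|Z(g_{ij}A_j')\|\ge s_i^m\|\pr Z_{v_j}A_j'\|.
\]
For each $i$, choose $j$ so large that $Lv_js_i^{-n}\le\varepsilon_i$ and that $A_i''=g_{ij}A_j'$ satisfies $\|ZA_i''\|\ge i$.

Lemma \ref{glue} gives one convex body $K$ from which each $\sigma_iA_i''$ is cut off by a hyperplane, with section $\sigma_i(s_iF)$. By \eqref{cut} and nonnegativity,
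\[
\|Z(\sigma_iA_i'')\|^p\le\|ZK\|^p+\|Z(\sigma_i(s_iF))\|^p.
\]
The left side tends to infinity. The right side is bounded, by Lemma \ref{low}. This is a contradiction.
\end{proof}

\begin{lem}\label{est}
There are $v_1,M>0$ such that
\begin{equation}\label{prod}
h_{ZC}(\pm\omega)\le M\prod_{i=1}^rV_{d_i}(C|\R^{d_i})\qquad\text{if }V_n(C)\le v_1.
\end{equation}
If $W=\Lambda^d\R^n$ and $p=1$, this holds for all $C\in\K^n$.
\end{lem}

\begin{proof}
Let $\dim C=n$. By John's theorem, $C$ is a translate of $gC_0$, with $B^n\subset C_0\subset nB^n$ and $\det g>0$. If $V_n(C)$ is small, then $\det g\le v_0$. By \eqref{gl} and Lemma \ref{bdd},
\[
h_{ZC}(\pm\omega)\le M|\rho(g^t)\omega|=M\prod_{i=1}^r|g^te_1\wedge\dots\wedge g^te_{d_i}|.
\]
The $i$th factor equals $V_{d_i}(gB^n|\R^{d_i})/V_{d_i}(B^{d_i})$, which proves \eqref{prod} in this case. For lower dimensional $C$, \eqref{thick} gives $h^p_{ZC}\le h^p_{ZC^+}+h^p_{ZC^-}$. Descending induction and $\varepsilon\to0$ give \eqref{prod} with a larger $M$.

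For the last assertion, cut $C$ into pieces lying over the cubes of a fine grid in $\R^d$, and use subadditivity.
\end{proof}

\begin{lem}\label{slice}
Let $p=1$ and $W=\Lambda^d\R^n$, where $1\le d\le n-2$. There is $c\ge0$ such that, for all $K\in\K^n$ and all linearly independent $x_1,\dots,x_d$,
\begin{equation}\label{projf}
h_{ZK}(x_1\wedge\dots\wedge x_d)=c\,V_d\bigl(\{(x_1\cdot y,\dots,x_d\cdot y):y\in K\}\bigr).
\end{equation}
\end{lem}

\begin{proof}
There is a matrix in $\SL(n)$ whose first rows are $x_1,\dots,x_d$, so it suffices to treat $x_i=e_i$. Write $\R^n=\R^d\times\R^k$ with $k\ge2$, and let $\pi$ be the first projection. Put $\mu(K)=h_{ZK}(\omega_d)$ and $c=\mu(I\times\{o\})$. By Lemma \ref{est},
\begin{equation}\label{mub}
0\le\mu(K)\le MV_d(\pi K).
\end{equation}
The valuation $\mu$ is invariant under affine maps of determinant one acting on the second factor. For $s>0$, let $\Delta_s(y,y')=(y,sy')$.

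\emph{Step 1.} Let $Q\subset\R^k$ be a tent with base $F$. We claim that
\[
\delta_s(A):=\mu(\Delta_sA)-\mu(I\times sF)\to0\qquad\text{as }s\to0,
\]
uniformly over all caps $A$ in $Q$.

We may assume that $Q$ is standard, with an $L$-Lipschitz roof. Fix $N$. For $i\le N$, apply $\diag(\lambda,\dots,\lambda,\lambda^{1-k})$ to $sQ$, with $\lambda=\varepsilon_i/(s\|F\|)$. The result has its base in $\varepsilon_iB^{k-1}$, and its roof is $L\lambda^{-k}$-Lipschitz. For small $s$, these $N$ tents satisfy the hypotheses of Lemma \ref{glue}. Let $K$ be the body assembled from the $N$ corresponding images of $\Delta_sA$, and let $K'$ be the body left when they are cut off again. By \eqref{cut},
\[
\mu(K)-\mu(K')=N\delta_s(A).
\]
Both bodies project into $I$, so \eqref{mub} gives $|\delta_s(A)|\le M/N$. This proves the claim.

\emph{Step 2.} Let $\dim K=n$ and $y\in\inte\pi K$. Apply Lemma \ref{tents} to the fibre of $K$ over $y$. Then $\{y\}\times P_J\subset\inte K$. Hence $y$ has a neighbourhood $U_y$ such that, for every cube $I'\subset U_y$, the body $K_{I'}=K\cap\pi^{-1}I'$ satisfies
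\[
I'\times P_J\subset K_{I'}\subset I'\times R.
\]
Let $I'$ be a coordinate cube of side $l^{-k}$, $l\in\mathbb N$. Map $I'$ homothetically onto $I$, leaving the second factor unchanged, and call the image of $K_{I'}$ under this map $C$. The map $(y,y')\mapsto(l^ky,l^{-d}y')$ has determinant one and multiplies $\mu$ by $l^{kd}$. Therefore
\[
\mu(K_{I'})=V_d(I')\,\mu(\Delta_sC),\qquad s=l^{-d}.
\]
Apply \eqref{dec} to $C$ and $\mu\circ\Delta_s$. By \eqref{mcm}, applied to $P\mapsto\mu(I\times P)$, we have $\mu(I\times sP_J)\to c$. The other terms tend to zero by Step 1. Since $\sum_J(-1)^{|J|-1}=1$, it follows that
\begin{equation}\label{dens}
\mu(K_{I'})/V_d(I')\to c\qquad\text{as }l\to\infty,
\end{equation}
uniformly for $I'\subset U_y$.

By \eqref{mub} and \eqref{cut}, $\mu(K)$ is the sum of the $\mu(K_{I'})$ over a grid of side $l^{-k}$. Let $E\subset\inte\pi K$ be compact. Then \eqref{dens} holds uniformly for the cubes meeting $E$. The other cubes contribute at most $MV_d(\pi K\setminus E)$. Letting $l\to\infty$ and then exhausting $\inte\pi K$, we obtain $\mu(K)=cV_d(\pi K)$. By \eqref{thick}, this extends to all $K$.
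\end{proof}

The next lemma is an explicit instance of the phenomenon found in \cite{BES}.

\begin{lem}\label{bes}
If $2\le d\le n-2$, then $c=0$ in \eqref{projf}.
\end{lem}

\begin{proof}
Let $L\subset\R^4$ be the convex hull of the curve $(\cos\theta,\sin\theta,\cos2\theta,\sin2\theta)$, and let $K=L\times[0,1]^{d-2}\subset\R^{d+2}$. Put
\[
\xi(\alpha,\beta)=(e_1+\alpha e_3)\wedge(e_2+\beta e_4)\wedge e_5\wedge\dots\wedge e_{d+2}.
\]
By \eqref{projf}, $h_{ZK}(\xi(\alpha,\beta))$ is $c$ times the area of the convex hull of the curve $(\cos\theta+\alpha\cos2\theta,\ \sin\theta+\beta\sin2\theta)$. For $\alpha=\beta=0$ this area is $\pi$. For $\alpha=\beta=\pm3$ it is at most $16\pi$. For $\alpha=-\beta=\pm\frac15$ the curve is $e^{i\theta}+\alpha e^{-2i\theta}$. Its tangent turns once, and its curvature has the sign of $1-8\alpha^2+2\alpha\cos3\theta>0$. So it is convex, with area $\pi(1-2\alpha^2)=23\pi/25$. Now
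\[
226\,\xi(0,0)=\tfrac12\bigl(\xi(3,3)+\xi(-3,-3)\bigr)+\tfrac{225}2\bigl(\xi(\tfrac15,-\tfrac15)+\xi(-\tfrac15,\tfrac15)\bigr).
\]
Sublinearity of $h_{ZK}$ gives $226c\le16c+207c$. Hence $c=0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{rep}}]
Suppose first that $pr>1$. Cut $K$ into $O(N)$ slabs of width $1/N$ orthogonal to $e_1$. For large $N$, \eqref{prod} applies to each slab, and each of its $r$ factors is $O(1/N)$. By subadditivity,
\[
h_{ZK}(\pm\omega)^p=O(N^{1-pr}),
\]
so $h_{ZK}(\pm\omega)=0$. If $pr=1$, then $p=1$ and $W=\Lambda^d\R^n$ with $2\le d\le n-2$. The same conclusion then follows from Lemmas \ref{slice} and \ref{bes}. Applying it to all $\phi K$, $\phi\in\SL(n)$, we see that $ZK$ is orthogonal to the orbit of $\omega$. This orbit spans $W$.
\end{proof}

\section{$\SL(n)$ covariant Minkowski valuations}\label{s4}

\begin{proof}[\textbf{Proof of Theorem \ref{co}}]
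The operator $cD$ has the stated properties. Conversely, Lemma \ref{slice} applies with $d=1$, because $n\ge3$. It says that $h_{ZK}(x)=c\,(h_K(x)+h_K(-x))$ for all $x$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{co2}}]
Only necessity needs proof. Theorem \ref{co}, applied to $K\mapsto D(ZK)$, gives $D(ZK)=2c\,DK$ with $c\ge0$. It suffices to show that $ZK$ is centrally symmetric. Then $ZK=c\,DK+\zeta(K)$, where $\zeta(K)$ is the centre of $ZK$, and $\zeta$ inherits the required properties.

Central symmetry means that $h_{ZK}-h_{-ZK}$ is linear, and this can be checked on two-dimensional subspaces. So let $\pi$ be an orthogonal projection onto a plane. Let $a(K)$ be the class of $h_{\pi ZK}-h_{-\pi ZK}$ in $C(S^1)$ modulo linear functions, with the quotient norm. Then $a$ is a valuation, and it vanishes on polytopes by Theorem \ref{ludwig}. We must show that $a=0$.

If $\pi K$ lies in a strip of width $\delta$, then $\pi ZK$ lies in a strip of width $2c\delta$. So it is within Hausdorff distance $2c\delta$ of a segment, and
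\begin{equation}\label{strip}
\|a(K)\|\le4c\delta.
\end{equation}
Write $K_A=K\cap\pi^{-1}A$. By \eqref{strip}, $a(K_A)$ is additive when $A$ is cut by a line.

\emph{Step 1.} Suppose that $\pi K$ is a triangle $T$. Then $\pi ZK$ is a summand of $2c\,DT$. The class $a(K)$ is determined by the odd measure $S_{\pi ZK}-S_{-\pi ZK}$. This measure is concentrated on the six normals to the sides of $T$ and has barycentre $o$. Such measures form a one-dimensional space, so
\[
S_{\pi ZK}-S_{-\pi ZK}=\theta(K)(S_T-S_{-T})
\]
for a number $\theta(K)$.

Cut $T$ into triangles $T',T''$ by a segment from a vertex. One side of $T'$ is a side of $T$ and is parallel to no side of $T''$. Comparing the masses at its normal gives $\theta(K_{T'})=\theta(K)$, and likewise for $T''$. Barycentric subdivision can be carried out by such cuts. Hence $\theta(K_{T'})=\theta(K)$ for every triangle $T'$ of an iterated barycentric subdivision of $T$.

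\emph{Step 2.} Let $\dim K=n$, and let $T\subset\inte\pi K$ be a triangle. We show that $a(K_T)=0$. Choose $y_1,y_2,y_3\in\inte K$ over the vertices of $T$. Choose a triangle $T_1$ of the barycentric subdivision of $T$ with $\pi y_1\notin T_1$, and a polytope $R_1\supset K_{T_1}$ with $\pi R_1=T_1$. Put $R=[R_1,y_1,y_2,y_3]$ and $L=K\cap R$. Then $\pi L=T$ and $L_{T_1}=K_{T_1}$.

The only point of $R$ over $\pi y_1$ is $y_1\in\inte K$. So a sufficiently small triangle $T_2\ni\pi y_1$ of an iterated subdivision has $L_{T_2}=R_{T_2}$, which is a polytope. By Step 1,
\[
\theta(K_T)=\theta(K_{T_1})=\theta(L)=\theta(L_{T_2})=0.
\]

\emph{Step 3.} By Step 2, $a(K_A)=0$ for every convex polygon $A\subset\inte\pi K$. By the classical estimate for polygonal approximation, we can choose $A$ with at most $N$ sides and at Hausdorff distance $O(N^{-2})$ from $\pi K$. Cut $\pi K$ successively along the sides of $A$. Each piece removed lies in a strip of width $O(N^{-2})$, so \eqref{strip} gives $\|a(K)\|=O(1/N)$. Thus $a(K)=0$ when $\dim K=n$, and $a=0$ by \eqref{thick}.
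\end{proof}

The following proposition shows that $\zeta$ is needed in Theorems \ref{co2} and \ref{contra}. It is not used elsewhere.

\begin{pro}\label{wild}
For every representation $W\ne\{0\}$, there is a nonzero translation invariant, $\SL(n)$ equivariant valuation $\zeta:\K^n\to W$.
\end{pro}

\begin{proof}
Let $E$ be a convex body with real analytic boundary of positive curvature and no nontrivial affine symmetry. For an affine map $g$ of determinant one, let $A_g(K)$ be the set of $y\in\partial E$ such that $gy\in K$ and the supporting halfspace of $gE$ at $gy$ contains $K$. The indicator function of $A_g(K)$ is a valuation in $K$, since the indicator function of the normal bundle is one.

By analyticity, distinct hypersurfaces $g\partial E$ meet in null sets. At almost every point of $gA_g(K)$, the bodies $K$ and $gE$ have the same generalized Gauss curvature. So the affine surface areas of the sets $A_g(K)$ have a sum bounded by the affine surface area of $K$, which is finite. Hence only countably many $A_g(K)$ have positive measure, and almost every $y$ lies in finitely many of these.

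Fix $\xi\in W\setminus\{0\}$, and let $\rho(g)$ act through the linear part of $g$. Then
\[
F(K)=\sum_g\mathbf 1_{A_g(K)}\,\rho(g)\xi
\]
is a valuation with values in $L^0(\partial E)\otimes W$, where $L^0$ is the space of measurable functions modulo null sets. We have $F(hK)=\rho(h)F(K)$, because $A_g(hK)=A_{h^{-1}g}(K)$. Also $F(E)=\mathbf 1\otimes\xi$. Using a Hamel basis, choose a linear functional $\ell$ on $L^0(\partial E)$ with $\ell(\mathbf 1)=1$, and put $\zeta=(\ell\otimes\mathrm{id})F$.
\end{proof}

\section{$\SL(n)$ contravariant Minkowski valuations}\label{s5}

We first check that the weighted projection bodies are valuations. We use the fact that $\phi\in\SL(n)$ carries the measure $|x\cdot u_K|\Hn$ on $\partial K$ to the measure $|\phi x\cdot u_{\phi K}|\Hn$ on $\partial(\phi K)$.

\begin{lem}\label{conv}
A weight $w$ has the same constant value $c=c(w)$ almost everywhere on all facets. The map $\Pi_w$ is a translation invariant, $\SL(n)$ contravariant Minkowski valuation, and it determines $w$.
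\end{lem}

\begin{proof}
Near a relative interior point of a facet, $K$ coincides with its small translates parallel to that facet. By (W1) and (W2), $w_K$ is locally invariant under these translations, so it is almost everywhere constant near the point. Any two such neighbourhoods are locally related by a proper rigid motion, so the constant is universal.

Invariance and contravariance follow from (W1). Put $\nu(K)=h_{\Pi_wK}-c\,h_{\Pi K}$. This is zero if $\dim K<n$, and otherwise $\nu(K)(x)$ is the total mass of
\begin{equation}\label{meas}
m_K^x=\tfrac12(w_K-c)\,|x\cdot u_K|\,\Hn\big|_{\partial K}.
\end{equation}
Let $K\cup L$ be convex. To check the valuation identity for $\nu$, we may assume that neither body contains the other. Then they have the same dimension as $K\cup L$, and we may assume that it is $n$. By (W2), $m_K^x=m_{K\cup L}^x$ outside $L$. If $\dim(K\cap L)=n$, then $m_K^x=m_{K\cap L}^x$ in $\inte L$. The same holds with $K$ and $L$ exchanged.

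It remains to consider $\partial K\cap\partial L$. If $\dim(K\cap L)=n$, then at almost every point of this set $K\cap L$ has a unique outer normal. This is then the normal of all four bodies, and (W3) applies. Otherwise $K\cap L$ is a common facet of $K$ and $L$, which carries no mass. Hence $\nu$ is a valuation.

Finally, $\Pi_w$ determines $c$ and $\nu$. By (W2), $m_K^x(Q)=\nu(K\cap Q)(x)$ for every polytope $Q$ with $\Hn(\partial Q\cap\partial K)=0$. So $\Pi_w$ determines $w$.
\end{proof}

Now let $Z:\K^n\to\K^n$ be a translation invariant, $\SL(n)$ contravariant Minkowski valuation. Lemma \ref{est} with $d=n-1$, applied to $K\mapsto D(ZK)$, and rotation equivariance give $D(ZK)\subset M\,\Pi K$.

The Steiner point $s(L)$ lies in $L$, and it is continuous, Minkowski additive and equivariant under rigid motions. Therefore
\[
Z'K=ZK-s(ZK)
\]
is a translation invariant, $\operatorname{SO}(n)$ equivariant Minkowski valuation, and
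\begin{equation}\label{dom}
o\in Z'K\subset M\,\Pi K.
\end{equation}
By Theorem \ref{ludwig}, $Z'=c\Pi$ on polytopes for some $c\ge0$. The valuation
\[
\nu(K)=h_{Z'K}-c\,h_{\Pi K}\in C(S^{n-1})
\]
vanishes on polytopes and on bodies of dimension at most $n-2$. By \eqref{dom},
\begin{equation}\label{diam}
\|\nu(K)\|_\infty=O\bigl((\operatorname{diam}K)^{n-1}\bigr).
\end{equation}
If $\dim K=n-1$, cut $K$ by a grid of side $\varepsilon$ in its affine hull. Only $O(\varepsilon^{2-n})$ pieces fail to be polytopes, so $\nu(K)=O(\varepsilon)$. Thus $\nu$ vanishes on all lower dimensional bodies, and it is additive under hyperplane cuts.

\begin{lem}\label{rn}
Let $\dim K=n$, and let $\tau$ be the restriction of $\Hn$ to $\partial K$. For each $x\in S^{n-1}$ there is $f_x\in L^\infty(\tau)$ such that
\[
\nu(K\cap Q)(x)=\int_Qf_x\,d\tau
\]
for every polytope $Q$ with $\tau(\partial Q)=0$.
\end{lem}

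\begin{proof}
Cut an arbitrary polytope $Q$ by a grid of side $\varepsilon$. A piece that misses $\partial K$ meets $K$ in a polytope or not at all, so it contributes nothing to $\nu(K\cap Q)$. Each other piece contributes $O(\varepsilon^{n-1})$, by \eqref{diam}. Balls of radius $\varepsilon$ centred on $\partial K$ have $\tau$-measure at least a constant times $\varepsilon^{n-1}$. Hence the number of these other pieces is $O(\varepsilon^{1-n}\tau(Q+\varepsilon B^n))$. Letting $\varepsilon\to0$ gives
\begin{equation}\label{ac}
\|\nu(K\cap Q)\|_\infty\le C_K\,\tau(Q).
\end{equation}

Translate the dyadic grid so that all its hyperplanes are $\tau$-null. On its cubes, $Q\mapsto\nu(K\cap Q)(x)$ is finitely additive. By \eqref{ac} it extends to a bounded linear functional on $L^1(\tau)$, which is given by some $f_x$. For general $Q$ with $\tau(\partial Q)=0$, cut $Q$ by finer and finer dyadic grids. By \eqref{ac}, the contribution of the cubes meeting $\partial Q$ tends to zero.
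\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{contra}}]
Sufficiency and uniqueness follow from Lemma \ref{conv}. For necessity we keep the notation above.

\emph{Step 1: the form of the density.} Let $\dim K=n$, and let $X\subset S^{n-1}$ be countable and dense. Almost every $y\in\partial K$ has a unique outer normal $u$ and is a Lebesgue point of $f_x$ for all $x\in X$. Fix such a point, and choose positively oriented orthonormal coordinates with $y=o$ and $u=e_n$. Near $o$, the body $K$ is $\{t\le-\varphi(z)\}$, where $\varphi\ge0$ is convex and $\varphi(z)=o(|z|)$.

For small $r>0$, choose $\delta_r=o(r)$ larger than the maximum of $\varphi$ on $[-r,r]^{n-1}$. Put
\[
Q_r=[-r,r]^{n-1}\times[-\delta_r,\delta_r],\qquad C_r=K\cap Q_r.
\]
Then $\tau(\partial Q_r)=0$ and $(2r)^{1-n}\tau(Q_r)\to1$. Also $(2r)^{1-n}\Pi C_r\to[-u,u]$, because $C_r/r$ converges to $[-1,1]^{n-1}\times\{0\}$. By Lemma \ref{rn},
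\[
(2r)^{1-n}h_{Z'C_r}(x)\to c\,|x\cdot u|+f_x(y)\qquad\text{for }x\in X.
\]
By \eqref{dom}, the bodies $(2r)^{1-n}Z'C_r$ are bounded, so they converge. Their limit lies in $M[-u,u]$ and has Steiner point $o$. Hence
\begin{equation}\label{blow}
(2r)^{1-n}Z'C_r\to\alpha(y)[-u,u],\qquad0\le\alpha(y)\le M,
\end{equation}
and $f_x(y)=(\alpha(y)-c)|x\cdot u|$ for $x\in X$. In particular $\alpha$ is measurable.

Put $w_K=2\alpha-c$, and define $m_K^x$ by \eqref{meas}. By continuity in $x$,
\begin{equation}\label{loc}
\nu(K\cap Q)(x)=m_K^x(Q)
\end{equation}
for all $x$ and all polytopes $Q$ with $\tau(\partial Q)=0$. Taking $Q$ large gives
\[
h_{Z'K}(x)=\frac12\int_{\partial K}|x\cdot u_K|\,w_K\,d\Hn.
\]
So $Z'K$ is origin-symmetric, as it also is for $\dim K<n$. Thus $Z'K=\frac12D(ZK)$, and $Z'$ is $\SL(n)$ contravariant. Therefore $\zeta(K)=s(ZK)$ is a translation invariant, $\SL(n)$ contravariant valuation.

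\emph{Step 2: $w$ is a weight.} We have $w_K\le2M$. To see that $w_K\ge0$, use the proper rigid motion
\[
\gamma(z_1,z_2,\dots,z_{n-1},t)=(-z_1,z_2,\dots,z_{n-1},-2\delta_r-t).
\]
The union $C_r\cup\gamma C_r$ is convex, and $C_r\cap\gamma C_r$ is the bottom facet of $Q_r$. Hence
\[
0\le h_{Z'(C_r\cup\gamma C_r)}(u)=2h_{Z'C_r}(u)-c\,(2r)^{n-1}.
\]
By \eqref{blow}, $2\alpha(y)-c\ge0$.

The measures $m_K^x$ are determined by \eqref{loc}. So they are transported correctly by affine maps of determinant one, and on an open set $U$ they depend only on $K\cap U$. If $K\cup L$ is convex and $\dim(K\cap L)=n$, the valuation property for $K\cap Q$ and $L\cap Q$ gives
\[
m_{K\cup L}^x+m_{K\cap L}^x=m_K^x+m_L^x.
\]
As in Lemma \ref{conv}, the four normals agree almost everywhere on $\partial K\cap\partial L$. Comparing densities for $x=e_1,\dots,e_n$ gives (W1), (W2) and (W3). Since $\nu$ vanishes on polytopes, $c(w)=c$. Thus $Z'=\Pi_w$.

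\emph{Step 3: continuity at one cube.} Suppose that $Z$, and hence $Z'$, is continuous at $[-1,1]^{n-1}\times\{0\}$. Let $g=\diag(r^{-1},\dots,r^{-1},r^{n-1})$. In the coordinates of Step 1, $gC_r$ converges to this cube, so $h_{Z'(gC_r)}(e_n)\to2^{n-1}c$. By contravariance and \eqref{blow},
\[
h_{Z'(gC_r)}(e_n)=r^{1-n}h_{Z'C_r}(e_n)\to2^{n-1}\alpha(y).
\]
Hence $\alpha=c$ almost everywhere, and $w\equiv c$.
\end{proof}

We close with examples of nonconstant weights. For $0<s<n-1$, let $S_K^{(s)}$ be the largest part of $S_K$ that is concentrated on a Borel set of Hausdorff dimension at most $s$. Taking this part of a measure is an additive operation. It commutes with diffeomorphisms of the sphere and with multiplication by positive continuous functions. Hence
\[
h_{\Pi^{(s)}K}(x)=\frac12\int_{S^{n-1}}|x\cdot u|\,dS_K^{(s)}(u)
\]
defines a translation invariant, $\SL(n)$ contravariant Minkowski valuation. It equals $\Pi$ on polytopes and vanishes on balls.

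By Minkowski's existence theorem, there is a body $K_s$ whose surface area measure is concentrated on a set of dimension $s$ and vanishes on all sets of smaller dimension. Then $\Pi^{(s')}K_s$ equals $\Pi K_s$ for $s'\ge s$, and equals $\{o\}$ for $s'<s$. So the operators $\Pi^{(s)}$, and their weights, are linearly independent.

The construction also works for $n=2$. There, composing $\Pi^{(s)}$ with a rotation by a right angle gives an $\SL(2)$ covariant valuation. Thus the hypothesis $n\ge3$ in Theorems \ref{co} and \ref{co2} is necessary.

\end{document}
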